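\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage[colorlinks, linktocpage, citecolor = blue, linkcolor = blue]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{quest}{Question}

\theoremstyle{remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\KC}{K_0(\mathrm{Var}_\C)}
\newcommand{\Eu}{\mathsf{E}}

\begin{document}

\title{Degenerations of curves and piecewise isomorphisms of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X,Y$ be complex varieties of dimension 2 with the same class in the Grothendieck ring of varieties. We show that they are piecewise isomorphic if the irrational ruled components of $X$ are ruled over very general curves, for instance over elliptic curves with transcendental $j$-invariant. The reason is that a very general curve of positive genus occurs in no linear relation between classes of curves modulo $\LL-1$, although such relations exist in the completed Grothendieck ring.
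\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

The following problem is due to \textsc{Michael Larsen} and \textsc{Valery Lunts} \cite[Question 1.2]{LL}.

\begin{quest}
\label{qLL}
Suppose that two complex varieties $X,Y$ have the same class in $\KC$. Must they be piecewise isomorphic?
\end{quest}

Here $\KC$ is the \emph{Grothendieck ring of varieties}. It has one generator $[X]$ for each isomorphism class of varieties, the relations are $[X]=[F]+[X\setminus F]$ for $F$ closed in $X$, and the multiplication comes from the product of varieties. We write $\LL=[\Aff^1]$. Two varieties are \emph{piecewise isomorphic} if they can be cut into finitely many locally closed pieces which are isomorphic in pairs.

\textsc{St\'ephane Lamy} and \textsc{Julien Sebag} \cite{LS} relate this problem to a question of \textsc{Misha Gromov} \cite{Gromov} on complements of isomorphic open sets. They settle Gromov's question for a large class of threefolds by means of polarized intermediate Jacobians and Torelli's theorem. They also point out that Question \ref{qLL} would have a positive answer in dimension 2 if $\LL$ were not a zero divisor \cite[\S 7.1]{LS}.

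We now know that $\LL$ is a zero divisor \cite{Borisov}, and that the answer to Question \ref{qLL} is negative in every dimension $\geq 3$ \cite{HL}. It is positive in dimension $\leq 1$ \cite{LiuSebag}. Dimension 2 is the remaining case. The difficulty lies in the components birational to $C\times\PP^1$, with $C$ a curve of positive genus, and a positive answer would follow from a positive answer to the next question (see Lemma \ref{reduction}).

\begin{quest}
\label{qcurves}
Let $C_0,\ldots,C_r$ be pairwise non-isomorphic curves of positive genus, and let $n,n_0,\ldots,n_r$ be integers such that
\begin{equation}
\label{relation}
\sum_{i=0}^r n_i[C_i]\equiv n \pmod{\LL-1}.
\end{equation}
Is $n_0$ necessarily zero?
\end{quest}

We call a curve $C$ of positive genus \emph{independent} if the answer is positive whenever $C_0=C$, whatever the other curves are.

The usual motivic measures cannot prove that a curve is independent. The Hodge structure on $H^1(C,\Z)$ only remembers the unpolarized Jacobian, and products of Jacobians satisfy many relations. By a recent result of Ganz, every elliptic curve without complex multiplication even occurs in a non-trivial linear relation between elliptic curves in the completion of $\KC[\LL^{-1}]$ (see Example \ref{exGanz}).

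Our main result answers both questions for very general curves (see Theorems \ref{thmpencil} and \ref{thmfamily} for more general statements).

\begin{mainthm}
\leavevmode
\begin{enumerate}[a\emph{)}]
\item A very general member of each of the following families is independent:
\begin{itemize}
\item the curves of genus $g$, for any $g\geq 1$;
\item the hyperelliptic curves of genus $g$, for any $g\geq 2$;
\item the linear system $|\mathcal{O}_S(d)|$, for any smooth simply connected surface $S\subset\PP^N$ and any $d\geq 3$.
\end{itemize}
In the first case this applies to every curve whose moduli point lies on no proper closed subvariety defined over $\Qb$. In particular, every elliptic curve with transcendental $j$-invariant is independent.
\item Let $X,Y$ be complex varieties of dimension $2$ with $[X]=[Y]$. Assume that every irrational ruled component of $X$ is ruled over an independent curve. Then $X$ and $Y$ are piecewise isomorphic.
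\end{enumerate}
\end{mainthm}

No assumption is made on $Y$, and the curves attached to $X$ may have isogenous Jacobians. The theorem does not settle Question \ref{qLL} for all surfaces. In particular, the method says nothing about curves defined over $\Qb$.

The proof has three steps.

\begin{enumerate}[$a$)]
\item Iritani's blow-up formula for quantum cohomology \cite{Iritani}, used as in the theory of atoms of Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY}, shows that minimal varieties can cancel modulo $\LL-1$ only if they have the same total Betti number and the same Euler number.
\item For curves this only detects the genus. So we put the relation (\ref{relation}) in a one-parameter family, multiply it by $[C_0]$, and apply $a$) to the total spaces. These are threefolds of the kind studied by Schoen \cite{Schoen}. After suitable base changes, their two numerical invariants tell which $C_i$ have Jacobian isogenous to that of $C_0$, and how many nodes the $C_i$ acquire where $C_0$ degenerates.
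\item The Picard--Lefschetz formula then forces the isogeny to be a multiple of an isomorphism of polarized Jacobians. As in \cite{LS}, Torelli's theorem concludes.
\end{enumerate}

Section \ref{PAG} reduces Question \ref{qLL} for surfaces to Question \ref{qcurves}. Section \ref{ATOMS} recalls what we need about atoms. The new tool is Proposition \ref{types} in Section \ref{DEG}. The Main Theorem is proved in Section \ref{MAIN}, and Sections \ref{EXPLE} and \ref{COM} contain examples and comments.

\section{Conventions}

A \emph{variety} is a reduced separated scheme of finite type over an algebraically closed field, which is $\C$ unless stated otherwise. A \emph{curve} is smooth, connected and projective, except when we speak of singular members of a family. A surface is \emph{ruled over} $C$ if it is birational to $C\times\PP^1$. For a smooth projective complex variety $X$, we set $b(X)=\dim H^\ast(X,\Q)$ and we denote by $\chi(X)$ its Euler number.

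Let $H$ be an irreducible parameter space, and fix a countable algebraically closed field $k\subset\C$ over which $H$ and all the data under consideration are defined. A point of $H(\C)$ is \emph{very general} if it lies in no proper closed subset defined over $k$.

We fix an algebraic closure $\Omega$ of $\C(t)$. As an abstract field, $\Omega$ is isomorphic to $\C$. Independence is defined over $\Omega$ as over $\C$, and it is preserved by isomorphisms of fields. A \emph{base} is a complex curve $B$ with a $\C$-embedding $\C(B)\subset\Omega$. To \emph{enlarge} $B$ is to replace it by a finite cover.

\section{Piecewise algebraic geometry of surfaces}
\label{PAG}

\subsection{Known results}

We use the following facts about $\KC$.

\begin{theo}
\label{known}
\leavevmode
\begin{enumerate}[a\emph{)}]
\item \emph{(\cite[Theorem 3.1]{Bittner})} The group $\KC$ is presented by the classes of smooth connected projective varieties, with the relations $[\mathrm{Bl}_ZX]-[E]=[X]-[Z]$, where $Z\subset X$ is smooth and $E$ is the exceptional divisor.
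\item \emph{(\cite{LL})} The quotient $\KC/(\LL)$ is the free abelian group on the stable birational classes of smooth connected projective varieties.
\item \emph{(\cite[Corollary 5, Proposition 6]{LiuSebag})} Two varieties with the same class have the same dimension and the same number of components of that dimension. If this dimension is at most $1$, they are piecewise isomorphic.
\end{enumerate}
\end{theo}

\subsection{From surfaces to curves}

The next lemma follows the arguments of \cite{LiuSebag} and \cite{Sebag}. By a \emph{component} we mean an irreducible component of dimension 2.

\begin{lemm}
\label{reduction}
Let $X,Y$ be varieties of dimension $2$ with $[X]=[Y]$. Let $C_1,\ldots,C_a$ be the base curves of the irrational ruled components of $X$, and $C'_1,\ldots,C'_{a'}$ those of $Y$.
\begin{enumerate}[a\emph{)}]
\item The class $x=\sum[C_i]-\sum[C'_j]$ is congruent to an integer modulo $\LL-1$.
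\item If the two lists of curves agree up to order and isomorphism, then $X$ and $Y$ are piecewise isomorphic.
\end{enumerate}
\end{lemm}

\begin{proof}
The class of $X$ is the sum of the classes of smooth projective models of its components, plus a linear combination of curves and points. The same holds for $Y$. The base of the maximal rationally connected fibration is a stable birational invariant. Hence, by Theorem \ref{known} $b$), the non-ruled components of $X$ and $Y$ are birational in pairs.

The classes of two birational smooth projective surfaces differ by an integer multiple of $\LL$, and $[C\times\PP^1]=\LL[C]+[C]$. Therefore
$$
0=[X]-[Y]=\LL x+y+p(\LL),
$$
where $p\in\Z[t]$ and $y$ is a linear combination of pairwise non-isomorphic curves of positive genus. Reducing modulo $\LL$ gives $y=0$. Reducing modulo $\LL-1$ then gives $x\equiv-p(1)$, which proves $a$).

Under the assumption of $b$), Theorem \ref{known} $c$) shows that $X$ and $Y$ also have the same number of rational components. So all their components are birational in pairs, and there are isomorphic open subsets of $X$ and $Y$ whose complements have dimension at most 1. These complements have the same class, so they are piecewise isomorphic.
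\end{proof}

\section{Atoms}
\label{ATOMS}

The results of this section are a numerical form of the theory of \cite{KKPY}. We derive the precise statement that we need from the decomposition theorems of \cite{Iritani} and \cite{IK}.

\subsection{Quantum multiplication}

Let $X$ be a smooth connected projective variety. Choose a homogeneous basis $\phi_0=1,\phi_1,\ldots,\phi_N$ of $H^{\mathrm{even}}(X,\C)$, and write $\tau=\sum\tau^a\phi_a$. The quantum product on $H^\ast(X,\C)$ is defined from the genus zero Gromov--Witten invariants by
$$
(\alpha\star\beta,\gamma)=\sum_{d,n}\frac{Q^d}{n!}\langle\alpha,\beta,\gamma,\tau,\ldots,\tau\rangle_{0,n+3,d}.
$$
The effective classes $d$ are always taken in $H_2(X,\Z)$ modulo torsion. We set $\deg Q^d=2c_1(X)\cdot d$ and $\deg\tau^a=2-\deg\phi_a$.

Let $A_X$ be the ring of finite sums of homogeneous series of the form
\begin{equation}
\label{series}
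\sum_d Q^de^{\tau\cdot d}\,p_d(\tau).
\end{equation}
Here $\tau\cdot d$ is the pairing of $d$ with the degree 2 part of $\tau$, and $p_d$ is a polynomial in the variables $\tau^a$ with $\deg\phi_a\neq2$. This ring is a domain. By the standard axioms of Gromov--Witten theory, the structure constants of $\star$ belong to $A_X$ and do not involve $\tau^0$. Consider the operator
$$
\Eu_X=\Big(c_1(X)+\sum_a\big(1-\tfrac12\deg\phi_a\big)\tau^a\phi_a\Big)\star
$$
on $H^\ast(X,\C)\otimes A_X$. It preserves parity, and $\Eu_X-\tau^0\mathrm{id}$ does not involve $\tau^0$.

Let $H_\lambda$ be the non-zero generalized eigenspaces of $\Eu_X$ over an algebraic closure of the fraction field of $A_X$. In the free abelian group $\Z[\Z^2]$ with basis the symbols $\langle b,\chi\rangle$, we set
$$
\mu(X)=\sum_\lambda\big\langle\dim H_\lambda,\ \dim H_\lambda^{\mathrm{even}}-\dim H_\lambda^{\mathrm{odd}}\big\rangle.
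$$

\begin{lemm}
\label{minimal}
If $K_X$ has non-negative degree on every rational curve of $X$, then $\mu(X)=\langle b(X),\chi(X)\rangle$.
\end{lemm}

\begin{proof}
Only classes $d$ with $c_1(X)\cdot d\leq0$ contribute to $\star$, and only insertions $\phi_{a}$ of degree at least 2. The term of $\alpha\star\beta$ given by $d$ and $\phi_{a_1},\ldots,\phi_{a_n}$ has cohomological degree
$$
\deg\alpha+\deg\beta+\sum_i(\deg\phi_{a_i}-2)-2c_1(X)\cdot d\ \geq\ \deg\alpha+\deg\beta.
$$
So $\Eu_X-\tau^0\mathrm{id}$ strictly increases the degree, and $\tau^0$ is the only eigenvalue.
\end{proof}

\subsection{Blow-ups and projective bundles}

Let $r\geq2$. We consider two situations together:
\begin{itemize}
\item $W$ is the blow-up of $X$ along a smooth connected subvariety $Z$ of codimension $r$, and $(X_1,\ldots,X_r)=(X,Z,\ldots,Z)$;
\item $W$ is the projectivization of a vector bundle of rank $r$ on $X$, and $(X_1,\ldots,X_r)=(X,\ldots,X)$.
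\end{itemize}
Let $\iota\colon X_j\to X$ be the inclusion, and let $t_j$ be a system of linear coordinates on $H^{\mathrm{even}}(X_j,\C)$. Let $R$ be the graded completion of $\C[q^{\pm1/s}][Q,t_1,\ldots,t_r]$, where $Q$ is the Novikov variable of $X$, $q$ is a variable of positive degree and $s$ is a suitable integer. This ring is a domain.

\begin{theo}[{\cite[Theorem 5.18]{Iritani}, \cite{IK}}]
\label{decomposition}
There is a parity-preserving isomorphism of $R$-modules
$$
H^\ast(W,\C)\otimes R\ \longrightarrow\ \bigoplus_{j=1}^rH^\ast(X_j,\C)\otimes R
$$
which carries $\Eu_W$ to $\bigoplus_j\Eu_{X_j}$. These operators are defined over $R$ through homogeneous substitutions of the following form.
\begin{enumerate}[a\emph{)}]
\item The Novikov monomials of $W$ go to pairwise distinct monomials $Q^dq^k$. The variables $\tau$ of $W$ are related to $(t_1,\ldots,t_r)$ by an invertible formal change of coordinates.
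\item For $X_j$ one substitutes $Q^d\mapsto Q^{\iota_\ast d}q^{\ell_j(d)}$ and $\tau\mapsto\tau_j^\circ+t_j$. Here $\ell_j$ is linear, and $\tau_j^\circ\in H^{\mathrm{even}}(X_j,\C)[q^{\pm1/s}]$ has its component in $H^2$ independent of $q$.
\end{enumerate}
\end{theo}

The cited theorems give an isomorphism of quantum $D$-modules; see also the summary in \cite{IritaniNotes}. The statement above is obtained by setting the odd variables and the loop parameter $z$ equal to zero, since $-\Eu$ is the leading term at $z=0$ of the connection in the direction of $z$.

\subsection{Consequences}

\begin{prop}
\label{measure}
The function $\mu$ extends to a homomorphism of groups
$$
\mu\colon\KC/(\LL-1)\to\Z[\Z^2].
$$
\end{prop}

\begin{proof}
We first prove that $\mu(W)=\sum_j\mu(X_j)$ in both situations above.

The map $A_W\to R$ is injective by $a$). The maps $A_{X_j}\to R$ are injective too. Indeed, the coefficient of $Q^{d'}$ in the image of the series (\ref{series}) is the finite sum
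$$
\sum_{\iota_\ast d=d'}q^{\ell_j(d)}\,e^{\tau_j^\circ\cdot d}\,e^{t_j\cdot d}\,p_d(\tau_j^\circ+t_j),
$$
and the exponentials $e^{t_j\cdot d}$ are linearly independent over polynomials. So $\mu(W)$ and the $\mu(X_j)$ can all be computed over an algebraic closure of the fraction field of $R$.

Let $t_j^0$ be the coordinate of the unit class of $X_j$, and extend the derivation $\partial/\partial t_j^0$ to this field. It takes the value 1 on the eigenvalues of $\Eu_{X_j}$, and the value 0 on those of the other summands. Hence different summands have no common eigenvalue, and the formula follows.

For a blow-up with exceptional divisor $E$ we obtain $\mu(W)=\mu(X)+(r-1)\mu(Z)$ and $\mu(E)=r\mu(Z)$. By Theorem \ref{known} $a$), $\mu$ extends to $\KC$. Finally, $\mu(X\times\PP^1)=2\mu(X)$ shows that $\mu$ vanishes on the ideal $(\LL-1)$.
\end{proof}

\begin{coro}
\label{genus}
In a relation \emph{(\ref{relation})}, over $\C$ or over $\Omega$, one has $n=0$, and the coefficients of the curves of any given genus add up to zero.
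\end{coro}

\begin{proof}
By Lemma \ref{minimal}, $\mu$ sends a point to $\langle1,1\rangle$ and a curve of genus $g\geq1$ to $\langle2+2g,2-2g\rangle$. The case of $\Omega$ follows since $\Omega\cong\C$.
\end{proof}

\section{Degenerations}
\label{DEG}

\subsection{Semistable models}

Let $C$ be a curve of genus $g\geq1$ over $\Omega$. Over a large enough base $B$ it has a \emph{semistable model} $S\to B$. This is a smooth projective surface with geometric generic fiber $C$, whose fibers are reduced, have only nodes as singularities, and contain no $(-1)$-curve \cite{DM}. We denote by $\delta_b(C)$ the number of nodes of the fiber over $b\in B$, and we set
$$
\Delta_C=\sum_{b\in B}\delta_b(C),\qquad\chi_C=2-2g.
$$
Let $B'\to B$ be a cover, and let $b'$ be a point over $b$ with ramification index $e$. In the semistable model over $B'$, each node is replaced by a chain of $e-1$ rational curves. So $\delta_{b'}(C)=e\,\delta_b(C)$, and the fiber over $b'$ has smooth components if $e\geq2$.

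\subsection{Fiber products}

\begin{lemm}
\label{threefold}
Let $S,S'$ be semistable models of two curves $C,Y$ over a base $B$ of positive genus. Assume that all components of their fibers are smooth. Then $S\times_BS'$ has a projective small resolution $T$. The canonical class $K_T$ has non-negative degree on every rational curve, and
\begin{equation}
\label{euler}
\chi(T)=\chi(B)\chi_C\chi_Y+\chi_C\Delta_Y+\chi_Y\Delta_C+2\sum_{b\in B}\delta_b(C)\delta_b(Y).
\end{equation}
\end{lemm}

\begin{proof}
The construction is that of \cite{Schoen}. The singular points of $S\times_BS'$ are the pairs of nodes lying over the same point of $B$. They are ordinary double points $xy=uv$. Each of them lies on a smooth Weil divisor $\Theta\times\Theta'$, where $\Theta,\Theta'$ are components of the two fibers. Blowing up these divisors one after the other gives a smooth projective threefold $T$, in which each double point is replaced by a line $\PP^1$.

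The canonical bundle of $T$ is the tensor product of the pull-backs of $\omega_{S/B}$, $\omega_{S'/B}$ and $\omega_B$. So it has non-negative degree on the curves contained in fibers, and every rational curve is contained in a fiber. Finally, the fiber of $T$ over $b$ has Euler number
$$
(\chi_C+\delta_b(C))(\chi_Y+\delta_b(Y))+\delta_b(C)\delta_b(Y),
$$
which gives (\ref{euler}).
\end{proof}

\begin{lemm}
\label{betti}
Let $f\colon T\to B$ be a surjective morphism from a smooth connected projective variety to a curve, with general fiber $F$. Assume that the monodromy group of $H^\ast(F,\Q)$ has connected Zariski closure, and let $h$ be the dimension of its space of invariants. Then there is an integer $\kappa$ such that
$$
b(T\times_BB_m)=4h+m\kappa
$$
for every connected \'etale cover $B_m\to B$ of degree $m$.
\end{lemm}

\begin{proof}
Let $j\colon U\to B$ be the open set over which $f$ is smooth, and let $\mathcal{H}^k$ be the local system $R^kf_\ast\Q|_U$. It is semisimple \cite[4.2.6]{HodgeII}. The decomposition theorem \cite{BBD} gives
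$$
Rf_\ast\Q\cong P\oplus\bigoplus_k(j_\ast\mathcal{H}^k)[-k],
$$
where the complex $P$ has finite support. We pull this back to $B_m$. The contribution of $P$ is multiplied by $m$, and so is the Euler characteristic of $j_\ast\mathcal{H}^k$.

The groups $H^0$ and $H^2$ of $j_\ast\mathcal{H}^k$ are the invariants and the coinvariants of the monodromy. They have the same dimension $h_k$, which does not change under finite covers because of the connectedness assumption. So the total cohomology of this sheaf on $B_m$ has dimension $4h_k-m\chi(B,j_\ast\mathcal{H}^k)$. It remains to sum over $k$.
\end{proof}

\subsection{Consequences}

Let $C_0,\ldots,C_r$ and $Y$ be curves of positive genus over $\Omega$. Choose a base $B$ over which they all have semistable models, and such that the monodromy group of the direct sum of their first cohomology groups has connected Zariski closure. Assume that the set $\Sigma=\{b\in B\mid\delta_b(Y)>0\}$ is not empty.

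Let $h(C_i)$ be the dimension of the space of monodromy invariants in the total cohomology of a general fiber of $C_i\times Y$. The \emph{type of $C_i$ with respect to $Y$} is
$$
\big(\,g(C_i),\ h(C_i),\ (\delta_b(C_i))_{b\in\Sigma}\,\big).
$$
Whether two curves have the same type does not change when $B$ is enlarged.

\begin{prop}
\label{types}
Assume that $\sum n_i[C_i]\equiv0$ modulo $\LL-1$ in $K_0(\mathrm{Var}_\Omega)$. Then the coefficients $n_i$ of the curves of any given type add up to zero.
\end{prop}

\begin{proof}
The relation follows from finitely many varieties, isomorphisms and closed immersions. After enlarging $B$, we may therefore assume that it holds, for the chosen models, in the Grothendieck ring of varieties over a dense open subset of $B$. We may also assume that $g(B)\geq2$.

\smallskip
\emph{Step 1: a ramified base change.} Let $\Sigma'\supset\Sigma$ be the finite set of points over which one of the models has a singular fiber. Choose integers $e_b\geq2$ for $b\in\Sigma'$. There is a cover $B'\to B$ in which every point over $b\in\Sigma'$ has ramification index $e_b$. To build it, adjoin to $\C(B)$, for each $b$, an $e_b$-th root of a function which has a simple zero at $b$ and is a unit at the other points of $\Sigma'$.

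Let $d$ be the degree of $B'\to B$, and set $\xi=\chi(B')/d$. We can compose with double covers that are unramified over $\Sigma'$, so $\xi$ takes infinitely many values for each $e=(e_b)$. Thus the possible values of $(e,\xi)$ are Zariski dense in affine space.

Let $T_i\to B'$ be the threefold attached to $C_i$ and $Y$ by Lemma \ref{threefold}. By (\ref{euler}) we have $\chi(T_i)=d\,F_i(e,\xi)$, where $F_i$ is the affine function
$$
F_i(e,\xi)=\chi_{C_i}\chi_Y\,\xi+\chi_{C_i}\Delta_Y+\chi_Y\Delta_{C_i}+2\sum_{b\in\Sigma}e_b\,\delta_b(C_i)\delta_b(Y),
$$
whose coefficients are computed over $B$. Suppose that $F_i=F_j$. The coefficients of the $e_b$ give $\delta_b(C_i)=\delta_b(C_j)$ for all $b\in\Sigma$. Moreover $\chi_{C_i}=\chi_{C_j}$. This follows from the coefficient of $\xi$ if $\chi_Y\neq0$, and from the constant term if $\chi_Y=0$, because $\Delta_Y>0$.

We choose $(e,\xi)$ so that distinct functions $F_i$ take distinct values, and we replace $B$ by $B'$. Then
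\begin{equation}
\label{separate}
\chi(T_i)=\chi(T_j)\ \Longrightarrow\ g(C_i)=g(C_j)\text{ and }\delta_b(C_i)=\delta_b(C_j)\text{ for all }b\in\Sigma.
\end{equation}

\smallskip
\emph{Step 2: \'etale base changes.} Multiply the relation by $[Y]$. In the Grothendieck ring of varieties over $B$ we obtain
$$
\sum_in_i[T_i]\equiv v\pmod{\LL-1},
$$
where $v$ is a linear combination of varieties lying over closed points of $B$. Let $B_m\to B$ be a connected \'etale cover of degree $m$, and set $T_{i,m}=T_i\times_BB_m$. Pull the congruence back to $B_m$, then forget the map to $B_m$. Since each point of $B$ has $m$ preimages, we get in $\KC$
$$
\sum_in_i[T_{i,m}]\equiv m\,v\pmod{\LL-1}.
$$
We apply $\mu$. By Lemmas \ref{minimal}, \ref{threefold} and \ref{betti}, there are integers $\kappa_i$, independent of $m$, such that
\begin{equation}
\label{symbols}
\sum_in_i\,\big\langle4h(C_i)+m\kappa_i,\ m\chi(T_i)\big\rangle=m\,\mu(v).
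\end{equation}

\smallskip
\emph{Step 3: letting $m$ grow.} The symbols on the right of (\ref{symbols}) belong to a finite set which does not depend on $m$. The first entries of the symbols on the left are $b(T_{i,m})\geq2g(B_m)$, so they tend to infinity. Hence both sides vanish for large $m$.

Take such an $m$, greater than all the numbers $4h(C_i)$. If the symbols of indices $i$ and $j$ are equal, then $h(C_i)=h(C_j)$ by reduction modulo $m$, and $\chi(T_i)=\chi(T_j)$. By (\ref{separate}), $C_i$ and $C_j$ have the same type. The proposition follows.
\end{proof}

\begin{coro}
Let $C,C'$ be curves of positive genus over $\Omega$ with $\LL^k[C]=\LL^k[C']$ for some $k\geq0$. Let $B$ be a base over which both have semistable models. Then $\delta_b(C)=\delta_b(C')$ for every $b\in B$. In particular, $C$ and $C'$ have good reduction at the same points.
\end{coro}

\begin{proof}
Apply Proposition \ref{types}, after enlarging $B$, with an elliptic curve $Y$ whose $j$-invariant has a pole at $b$.
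\end{proof}

\section{The main theorem}
\label{MAIN}

\subsection{Preliminary results and remarks}

\subsubsection{Ordinary fibers}
\label{ordinary}

Let $D$ be an irreducible projective curve whose only singularity is one node. Let $\tilde{D}$ be its normalization, and let $p,p'$ be the two points over the node. The generalized Jacobian $\mathrm{Pic}^0(D)$ is the extension of $J(\tilde{D})$ by $\mathbb{G}_m$ whose class is $p-p'$.

We say that $D$ is \emph{ordinary} if $\mathrm{Pic}^0(D)$ contains no non-zero abelian variety. The extension splits up to isogeny over an abelian subvariety $A\subset J(\tilde{D})$ exactly when the image of $p-p'$ in the dual of $A$ is torsion. So $D$ is ordinary if and only if $p-p'$ lies in no proper algebraic subgroup of $J(\tilde{D})$. A nodal plane cubic is ordinary.

\subsubsection{State of the art}

The following was known about Questions \ref{qLL} and \ref{qcurves} in dimension 2.

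\begin{enumerate}[$a$)]
\item Question \ref{qLL} has a positive answer for two smooth projective surfaces \cite[Theorem 4]{LiuSebag}, and when all components are rational \cite{Sebag}.
\item Over non-closed fields the answer is negative: there are non-isomorphic curves of genus one with $\LL[C]=\LL[C']$ \cite{SZ}.
\item Integral Hodge structures, used as by Efimov \cite{Efimov}, separate two curves whose Jacobians have endomorphism ring $\Z$. They do not separate sums of such curves (see Example \ref{exsix}).
\item The Hodge atoms of \cite{KKPY}, applied to the curves themselves, show that the terms of (\ref{relation}) cancel within each isogeny class of Jacobians. For $g\geq4$, a very general Jacobian is isogenous to no other Jacobian \cite{BP}. So for the very general curve of genus $g\geq 4$ there is a shorter proof than ours. That argument fails for $g\leq3$, where a very general Jacobian is isogenous to infinitely many others. The proof below does not depend on the genus.
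\end{enumerate}

\subsection{Proof of Main Theorem}

We first treat one-parameter families. The \emph{vanishing cycles} of a nodal fiber are taken along all paths to a fixed smooth fiber, so they form a set which is stable under monodromy.

\begin{theo}
\label{thmpencil}
Let $\mathcal{C}\to\Gamma$ be a flat projective family over a smooth connected variety $\Gamma$ of dimension $1$. Assume that its geometric generic fiber $C$, seen over $\Omega$, is a curve of genus $g\geq1$. Let $\Lambda$ be the first integral homology group of a smooth fiber. Assume that:
\begin{enumerate}[a\emph{)}]
\item the monodromy group is Zariski dense in $\mathrm{Sp}(\Lambda\otimes\C)$;
\item the vanishing cycles of the ordinary fibers generate $\Lambda$.
\end{enumerate}
Then $C$ is independent.
\end{theo}

\begin{proof}
Consider a relation (\ref{relation}) over $\Omega$ with $C_0=C$. By Corollary \ref{genus}, $n=0$. We apply Proposition \ref{types} with $Y=C$, over a base $B$ such that $\C(\Gamma)\subset\C(B)$. It is enough to show that a curve $C'=C_i$ which has the same type as $C$ is isomorphic to $C$.

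Fix a general point of $B$. We identify $\Lambda$ with the first homology group of the fiber of $C$ at this point, and we let $\Lambda'$ be that of $C'$. Denote the intersection forms by $(\ ,\ )$ and $(\ ,\ )'$, and set $V=\Lambda\otimes\Q$ and $V'=\Lambda'\otimes\Q$. Let $\pi$ be the fundamental group of a small dense open subset of $B$.

\smallskip
\emph{Step 1: an isogeny.} By $a$), the image of $\pi$ is Zariski dense in $\mathrm{Sp}(V)$. So $V$ is absolutely irreducible, $V^\pi=0$ and $\dim(V\otimes V)^\pi=1$. By the K\"unneth formula,
$$
h(C)=5,\qquad h(C')=4+2\dim(V')^\pi+\dim(V'\otimes V)^\pi.
$$
As $h(C')=h(C)$ and $V$ is self-dual, the space $\mathrm{Hom}_\pi(V,V')$ has dimension 1. As $g(C')=g$, a generator is an isomorphism, and we use it to identify $V'$ with $V$.

By the theorem of the fixed part, $\mathrm{Hom}_\pi(V,V')$ is a Hodge structure of weight 0. It has rank one, hence type $(0,0)$. So the identification respects the Hodge structures on all smooth fibers, and the Jacobians of $C$ and $C'$ are isogenous over $\C(B)$ \cite[\S\S 4.1, 4.4]{HodgeII}. By irreducibility, $(\ ,\ )'=c\,(\ ,\ )$ for some $c\in\Q^\ast$.

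\smallskip
\emph{Step 2: local monodromies.} Let $u\in\Lambda$ be a vanishing cycle of an ordinary fiber $D$ of $\mathcal{C}\to\Gamma$, and let $\gamma$ be the corresponding loop in $\Gamma$. The smallest positive power of $\gamma$ which lifts to a closed loop in $B$ gives a simple loop around a point $b\in\Sigma$. The fiber of the semistable model of $C$ over $b$ is obtained from $D$ by replacing the node by a chain of rational curves. It has $\delta=\delta_b(C)$ nodes, all with vanishing cycle $\pm u$, and its generalized Jacobian is $\mathrm{Pic}^0(D)$.

Let $D'$ be the fiber of the semistable model of $C'$ over $b$. Since the types agree, $D'$ also has $\delta$ nodes. We claim that none of them disconnects $D'$.

The generalized Jacobians are the identity components of the special fibers of the N\'eron models \cite[\S 9.5]{BLR}. So the isogeny of Step 1 induces an isogeny between $\mathrm{Pic}^0(D)$ and $\mathrm{Pic}^0(D')$. Thus $\mathrm{Pic}^0(D')$ has toric rank one and contains no non-zero abelian variety. A disconnecting node would cut $D'$ into two curves, both of positive arithmetic genus since $D'$ contains no $(-1)$-curve. Then $\mathrm{Pic}^0(D')$ would be a product of two non-zero semi-abelian varieties, and one of them would have toric rank zero. This proves the claim.

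The vanishing cycles $u'_1,\ldots,u'_\delta$ of $D'$ are therefore primitive vectors of $\Lambda'$. We compute the monodromy around $b$ by the Picard--Lefschetz formula in each of the two families:
$$
\delta\,(x,u)\,u=c\sum_{k=1}^\delta(x,u'_k)\,u'_k\qquad\text{for all }x\in V.
$$
Pairing with $x$ gives $\delta\,(x,u)^2=c\sum_k(x,u'_k)^2$. So $c>0$, and each linear form $(x,u'_k)$ vanishes where $(x,u)$ does. Hence all the $u'_k$ are proportional to $u$. Being primitive, they are equal up to sign, and the formula becomes $u=\pm\sqrt{c}\,u'_1$. In particular $s=\sqrt{c}$ is rational, and $s^{-1}u\in\Lambda'$.

\smallskip
\emph{Step 3: Torelli's theorem.} The number $s$ does not depend on $u$. By $b$) we get $s^{-1}\Lambda\subset\Lambda'$. Multiplication by $s^{-1}$ is thus an isometric embedding of the unimodular lattice $\Lambda$ into the lattice $\Lambda'$ of the same rank, so it is an isomorphism. It respects the Hodge structures. Hence the fibers of $C$ and $C'$ over a general point of $B$ have isomorphic principally polarized Jacobians, and they are isomorphic by Torelli's theorem. The two maps from $B$ to the coarse moduli space coincide, so $C'\cong C$ over $\Omega$.
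\end{proof}

\begin{theo}
\label{thmfamily}
Let $\mathcal{C}\to H$ be a flat projective family over a smooth connected quasi-projective variety, whose general fiber is a curve of genus $g\geq1$. Assume that the monodromy group is Zariski dense in $\mathrm{Sp}_{2g}$. Assume also that $H$ contains an irreducible divisor $H^1$ whose very general fiber is ordinary, and whose vanishing cycles generate the first integral homology group of a smooth fiber. Then the very general fiber of $\mathcal{C}\to H$ is independent.
\end{theo}

\begin{proof}
Let $k$ be a countable algebraically closed field of definition, and embed $H$ in a projective space over $k$. Let $\Gamma\subset H$ be a very general linear section of dimension 1. It meets $H^1$ in very general points. By the Lefschetz theorem for quasi-projective varieties \cite[Part II, \S 5.1]{GM}, $\Gamma$ is connected and the restricted family has the same monodromy group. By Theorem \ref{thmpencil}, its geometric generic fiber is independent over $\Omega$.

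Since $\Gamma$ lies in no proper closed subset defined over $k$, this fiber corresponds to an embedding $k(H)\to\Omega$. A very general complex fiber corresponds to an embedding $k(H)\to\C$. Both fields are algebraically closed, and their transcendence degree over $k(H)$ is the continuum. So they are isomorphic over $k(H)$, and such an isomorphism carries one curve to the other.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
$a$) We check the hypotheses of Theorem \ref{thmfamily}.

\emph{Curves of genus $g$.} For $g\geq2$, let $H$ be the Hilbert scheme of tricanonical stable curves \cite{DM}. For $g=1$, let $H$ be the space of plane cubics. These spaces are defined over $\Qb$. The monodromy group is $\mathrm{Sp}_{2g}(\Z)$. Let $H^1$ be the closure of the locus of irreducible curves with one node. Every primitive vector is one of its vanishing cycles.

A very general point of $H^1$ gives a pair of very general points $p,p'$ on $\tilde{D}$. The differences of points generate $J(\tilde{D})$, which has only countably many algebraic subgroups. So $D$ is ordinary by \S\ref{ordinary}. Finally, a curve whose moduli point is very general over $\Qb$ is the fiber over a very general point of $H$.

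\emph{Hyperelliptic curves.} Consider the family $y^2=f(x_0,x_1)$, over the space $H$ of non-zero binary forms of degree $2g+2$, and let $H^1$ be the discriminant. The monodromy group has finite index in $\mathrm{Sp}_{2g}(\Z)$ \cite{ACampo}. The vanishing cycles are the lifts of the arcs joining two branch points, and they generate the homology. At a very general point of $H^1$, the points $p,p'$ are a very general pair exchanged by the hyperelliptic involution of $\tilde{D}$. Such differences generate $J(\tilde{D})$, and we conclude as before.

\emph{Curves on a surface.} Let $H=|\mathcal{O}_S(d)|$ and let $H^1$ be the discriminant. The smooth members have positive genus by adjunction, since $K_S+\mathcal{O}_S(3)$ is nef. As $H_1(S,\Z)=0$, the vanishing cycles generate the integral homology by Lefschetz's theorem, and the monodromy group is Zariski dense in the symplectic group \cite[Th\'eor\`eme 4.4.1]{WeilII}.

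Let $\sigma\colon\tilde{S}\to S$ be the blow-up of a very general point $x$, with exceptional curve $E$. Since $d\geq3$, the line bundle $M=\sigma^\ast\mathcal{O}_S(d)(-2E)$ is very ample. A very general member $\tilde{D}$ of $|M|$ meets $E$ in two points $p,p'$, and it is the normalization of a very general member $D$ of $H^1$. If $\tilde{D}$ is rational, then $D$ is ordinary. Otherwise $J(\tilde{D})$ is simple, by the same density theorem applied to $|M|$. It remains to see that $p-p'$ is not torsion.

The pairs formed by a smooth member of $|M|$ and a point $p$ of its intersection with $E$ are parametrized by an irreducible variety. Over this variety, $p-p'$ is a non-zero section of the relative Jacobian. By Bertini's theorem, $|\mathcal{O}_S(d)|$ has a member whose only singularity is an ordinary cusp at $x$. Its strict transform is smooth and tangent to $E$, so the section vanishes at the corresponding point. In characteristic zero, a torsion section which vanishes at one point is zero. So $p-p'$ is not torsion, and $D$ is ordinary.

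\smallskip
$b$) Consider the relation given by Lemma \ref{reduction} $a$). Each $C_i$ is independent, so it occurs equally often in the two lists. After cancelling these curves, all the remaining coefficients are negative. By Corollary \ref{genus}, no curve remains. So the two lists agree, and Lemma \ref{reduction} $b$) applies.
\end{proof}

We deduce a case of Gromov's question, in the form given in \cite{LS}, with no restriction on the ambient variety.

\begin{coro}
Let $U,V$ be isomorphic open subsets of a complex variety $Z$ of any dimension. Assume that $Z\setminus U$ has dimension at most $2$, and that its irrational ruled components are ruled over independent curves. Then $Z\setminus U$ and $Z\setminus V$ are piecewise isomorphic.
\end{coro}

\begin{proof}
The two complements have the same class. Apply Theorem \ref{known} $c$) and the Main Theorem.
\end{proof}

\section{Examples}
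\label{EXPLE}

The first example illustrates the invariant (\ref{euler}). The second one shows that the Main Theorem cannot be proved in the completed Grothendieck ring.

\begin{exam}
\label{exsix}
Let $E_1$ be an elliptic curve with a point of order 6. Let $E_2,E_3,E_6$ be its quotients by the subgroups of order $2,3,6$ generated by multiples of this point. Since 2 and 3 are coprime, $E_1\times E_6\cong E_2\times E_3$. Hence the surfaces
$$
X=(E_1\sqcup E_6)\times\Aff^1,\qquad Y=(E_2\sqcup E_3)\times\Aff^1
$$
have isomorphic integral Hodge structures.

Let $E_1$ vary over the modular curve $X_1(6)\cong\PP^1$. We obtain one of Beauville's families with four singular fibers \cite{Beauville}. The numbers of nodes over the four cusps are as follows.
$$
\begin{array}{c|c|c}
&(\delta_b(E_i))_b&2\sum_b\delta_b(E_i)\delta_b(E_1)\\ \hline
E_1&(1,2,3,6)&100\\
E_2&(2,1,6,3)&80\\
E_3&(3,6,1,2)&60\\
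E_6&(6,3,2,1)&48
\end{array}
$$
The four elliptic surfaces are rational with Euler number 12, so they have the same Betti numbers. This is why we pass to fiber products. The last column gives the Euler numbers (\ref{euler}) of the small resolutions of their fiber products with $E_1$, and these are distinct. If $j(E_1)$ is transcendental, the Main Theorem shows that $[X]\neq[Y]$.
\end{exam}

\begin{exam}
\label{exGanz}
Let $E$ be an elliptic curve, and set
$$
x=12[E]-4\sum_{|G|=2}[E/G]-3\sum_{|G|=3}[E/G]+\sum_{|G|=6}[E/G],
$$
where $G$ runs over the subgroups of $E$ of the given order. A relation of Ganz \cite{Ganz}, reproved in \cite[Proposition 2.3]{BL}, can be applied to the action of the $6$-torsion subgroup on $E$. It gives $P(\LL)\,x=0$ for a monic polynomial $P\in\Z[t]$ with $P\equiv t$ modulo $t^2$.

Since $P$ is monic, $x$ vanishes in the completion of $\KC[\LL^{-1}]$ for the dimension filtration. Since $P\equiv t$ modulo $t^2$, the class $\LL x$ is divisible by every power of $\LL$.

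Write $\LL x=[X]-[Y]$, where $X$ and $Y$ are disjoint unions of 24 surfaces of the form $E'\times\Aff^1$. Then $X$ and $Y$ have the same class in the completed ring, and the same class modulo every power of $\LL$. They are not piecewise isomorphic if $E$ has no complex multiplication. If $j(E)$ is transcendental, the Main Theorem shows that $[X]\neq[Y]$, so they are not a counterexample to Question \ref{qLL}.
\end{exam}

\section{Further comments}
\label{COM}

\subsection{Special curves}
Our proof needs the relation (\ref{relation}) to move in a family which degenerates. This is automatic for the curves of the Main Theorem, but a relation between curves defined over $\Qb$ could be rigid. For example, the method does not decide whether $[X]\neq[Y]$ in Example \ref{exsix} when $j(E_1)$ is algebraic. Question \ref{qcurves} remains open for such curves, and so does Question \ref{qLL} for arbitrary surfaces.

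\subsection{Integral structures}
Lin, Sechin and Shinder observe that canonical semiorthogonal decompositions of derived categories, if they existed in all dimensions, would give a motivic measure sending $\LL$ to 1 \cite[\S 1.1]{LSS}. A complex curve is determined by its derived category, so every curve would then be independent. A unimodular integral structure on atoms, compatible with Hodge structures and blow-ups, would have the same consequence by Torelli's theorem. Theorem \ref{thmpencil} obtains the integral information from vanishing cycles instead, and uses only the dimensions of atoms.

\end{document}
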